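\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\re}{\Delta^{re}}
\newcommand{\pre}{\Delta^{re}_+}
\newcommand{\pim}{\Delta^{im}_+}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bs}{\boldsymbol s}

\title[Convex orders on Kac--Moody root systems]
{The classification of convex orders\\ on Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

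\begin{document}

\begin{abstract}
Ito determined the convex orders on the positive roots of an untwisted affine Lie algebra. We determine them for every Kac--Moody algebra, symmetrizable or not. In affine and hyperbolic type we show that each convex order agrees on the real roots with an order cut out by a chain of lexicographic half-spaces. We also extend to all types the description of convex orders on real biconvex sets by finitely many reduced words.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix on a finite set $I$, and let $\De_+=\pre\amalg\pim$ be the set of positive roots, real and imaginary, of its Kac--Moody algebra. Following Ito \cite{Ito}, we call a total order on $\De_+$ \emph{convex} if $\be+\ga$ lies between $\be$ and $\ga$ whenever all three are positive roots and at least one of $\be,\ga$ is real. Such orders index bases of Poincar\'e--Birkhoff--Witt type in quantum groups (cf. \cite{Be}) and Lusztig data of crystals (cf. \cite{BKT}, \cite{TW}). Our aim is to classify them with no hypothesis on $A$.

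For $A$ of finite type, convex orders correspond to reduced expressions of the longest element \cite{Pa}. For $A$ of untwisted affine type, Ito \cite{Ito} proved that a convex order consists of a maximal real biconvex set, then the imaginary roots in any order, then a second maximal real biconvex set. He parametrized the orders on the two outer parts by finitely many infinite reduced words. Dyer's reflection orders \cite{Dy}, which involve only real roots, are treated in affine type in \cite{CP}, \cite{WW} and \cite{BS}, and in rank three in \cite{BD}.

For symmetrizable $A$, Tingley and Webster \cite{TW} use a stronger, geometric definition, in which every initial section must be separated from its complement. That additive closure forces separation is proved for affine type in \cite[Lemma 2.11]{BKT}; see also \cite[\S5.3]{HL}. Douglas \cite{Do} recently showed that, for symmetrizable $A$, a closed set of roots contains every root which is a sum of its elements. This gives separation for all biconvex sets in the symmetrizable case. However, the initial sections of a convex order need not be closed, since nothing is required of a pair of imaginary roots. In indefinite type closure can fail even for non-proportional pairs (see the example after Theorem \ref{7.7}), and we know of no earlier classification there.

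We show that a linear constraint survives this failure (Theorem \ref{4.3}). From it we obtain the main result, Theorem \ref{7.7}. For arbitrary $A$, the convex orders on $\De_+$ correspond bijectively to the following data: a total order on $\pre$ admitting no linear relation of a certain shape, called a \emph{loop}; an arbitrary forward-closed subset of an explicit directed graph; and arbitrary linear extensions of explicit partial orders on sets of imaginary roots. Three further results make this concrete.

If $\pim$ is closed under addition, as it is in affine and hyperbolic type, the orders without loops are exactly the restrictions of the geometric orders of \cite{TW} (Theorem \ref{7.3}). For arbitrary $A$, a convex order on a real biconvex set is given by at most $\sharp I-1$ infinite words followed by a finite one (Theorem \ref{6.5}); the bound is the one found by Ito in the untwisted affine case. Finally, we list the convex orders in the twisted affine types, where the imaginary roots need not be consecutive (Corollary \ref{7.8}). In indefinite type our parameters are order-theoretic and less explicit than Ito's, and we do not know whether the hypothesis of Theorem \ref{7.3} can be dropped.

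Section 2 collects lemmas on sums of roots, and Section 3 contains the basic definitions. Section 4 proves the linear constraint. Section 5 treats chains of biconvex sets, and Section 6 treats real biconvex sets. The classification is carried out in Section 7.

\section{Notation and sums of roots}

Let $\N=\{1,2,\dots\}$. Let $W$ be the Weyl group, $Q$ the root lattice, $V=Q\otimes\mathbf R$, and $V_+$ the cone spanned by the simple roots $\al_i$. A real root $\al$ has a coroot $\al^\vee$, of the same sign as $\al$, and a reflection $s_\al v=v-\pa{v}{\al}\al$. We call $v\in V$ \emph{antidominant} if $\pa{v}{\al_i}\le0$ for all $i$. For $J\subset I$, let $V_J$ be the span of the $\al_i$ with $i\in J$, and let $J^\perp$ be the set of vertices of the Dynkin diagram which are neither in $J$ nor joined to $J$.

We use the following facts from \cite[\S1.6, \S3.12, \S4.3, Chapter 5, \S6.3]{Kac}.
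\begin{itemize}
\item[(F1)] Roots have connected support. The only roots proportional to a real root $\al$ are $\pm\al$. Nonzero integer multiples of imaginary roots are imaginary roots.
\item[(F2)] For $\al\in\re$ and $\be\in\De$, the set $\{k\in\Z\mid\be+k\al\in\De\cup\{0\}\}$ is a finite interval containing $0$ and $-\pa{\be}{\al}$.
\item[(F3)] The set $\pim$ is $W$-stable. It contains every nonzero antidominant element of $Q\cap V_+$ with connected support.
\item[(F4)] If $v$ and $wv$ are antidominant, then $w$ is a product of simple reflections fixing $v$.
\item[(F5)] Let $v\in V_+$ have connected support $J$, and let $\pa{v}{\al_i}\ge0$ for all $i\in J$. Then $J$ is of affine type if all these numbers vanish, and of finite type otherwise.
\item[(F6)] For connected $J$, the space $V_J$ contains an imaginary root if and only if $J$ is not of finite type. If $J$ is of affine type $X_N^{(r)}$, the imaginary roots in $V_J$ are the nonzero integer multiples of a positive root $\de_J$, and the set of real roots in $V_J$ is stable under adding $\pm r\de_J$.
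\end{itemize}

Put $Z=\{v\in V\mid Wv\subset V_+\}$. This is a closed convex $W$-stable cone, and $Z\cap\De=\pim$. Every element of $Z\cap Q$ has an antidominant conjugate, namely one of least height.

\begin{lem}\label{2.1}
Let $\al\in\re$ and $\mu\in\pim$.

\emph{(1)} If $\mu+n\al\in\pim$ with $n\in\N$, then $\mu+k\al\in\pim$ for $0\le k\le n$. In particular, $\pa{\mu}{\al}<0$ implies $\mu+\al\in\pim$.

\emph{(2)} Let $\mu$ be antidominant with support $J$, and put $J_0=\{i\in J\mid\pa{\mu}{\al_i}=0\}$. If $\pa{\mu}{\al}=0$, then $\al\in V_{J_0}$ or $\al\in V_{J^\perp}$.

\emph{(3)} In the notation of \emph{(2)}, if $V_{J_0}$ contains an imaginary root, then $J$ is of affine type.
\end{lem}

\begin{proof}
(1) The vectors $\mu+k\al$ lie in $Z$ and have positive height, so (F2) applies. For the last assertion take $n=-\pa{\mu}{\al}$.

(2) By (F4), $s_\al$ is a product of simple reflections indexed by $J_0\cup J^\perp$. Hence $2\al=\al-s_\al\al\in V_{J_0\cup J^\perp}$. Now use (F1).

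(3) Let $L\subset J_0$ be the support of that imaginary root, and $\mu_L$ the part of $\mu$ supported on $L$. For $i\in L$ we have $\pa{\mu_L}{\al_i}\ge\pa{\mu}{\al_i}=0$. Since $J$ is connected, one of these inequalities is strict unless $L=J$. As $L$ is not of finite type, (F5) shows that $L=J$ and that $J$ is affine.
\end{proof}

For symmetrizable $A$, lemmas of the next kind are used in \cite{Do}. The proof below needs no invariant form.

\begin{lem}\label{2.2}
\emph{(1)} Let $\mu,\mu'\in\pim$, with $\mu$ antidominant of support $J$. If $\mu+\mu'\notin\De$, then $\mu'\in V_{J^\perp}$.

\emph{(2)} If the sum of $\mu_1,\dots,\mu_k\in\pim$ is a root, then $\mu_2,\dots,\mu_k$ can be renumbered so that $\mu_1+\dots+\mu_j\in\pim$ for all $j$.

\emph{(3)} A non-empty finite family of imaginary roots with sum zero has a subfamily of positive roots with sum $\lambda$ and a subfamily of negative roots with sum $-\lambda$, for some $\lambda\in\pim$.
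\end{lem}

\begin{proof}
(1) Choose $w$ with $w(\mu+\mu')$ antidominant. Its support is disconnected by (F3), so the supports of $w\mu$ and $w\mu'$ are disjoint and not joined. Hence $w\mu$ is antidominant. By (F4), $w\mu=\mu$ and $w$ is a product of simple reflections indexed by $J\cup J^\perp$. These preserve $V_{J^\perp}$, which contains $w\mu'$.

(2) Let $k\ge2$, and conjugate so that $\mu_1$ is antidominant. The sum has connected support, so by (1) some $\mu_1+\mu_j$ with $j\ge2$ is a root. Replace $\mu_1,\mu_j$ by this root and use induction.

(3) Conjugate so that the sum $\nu$ of the positive members is antidominant. Let $\lambda$ be the part of $\nu$ supported on one connected component $L$ of its support. Then $\lambda\in\pim$ by (F3). The support of each member is contained in $L$ or disjoint from $L$. Take the members of the first kind.
\end{proof}

\begin{lem}\label{2.3}
Let $\al,\be\in\re$ and $x=\al+\be\in\pim$.

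\emph{(1)} For each $n\in\N$, one of $nx+\al$ and $nx+\be$ is a root.

\emph{(2)} If $y\in\pim$ is not proportional to $x$ and $x+y\in\De$, then one of $y+\al$ and $y+\be$ is a root.
\end{lem}

\begin{proof}
Put $a=-\pa{\be}{\al}$ and $b=-\pa{\al}{\be}$. The segment from $x$ to $s_\al x=\be+(a-1)\al$ lies in $Z$, so it does not contain $\be$. Thus $a\ge2$, and likewise $b\ge2$. We have $\pa{x}{\al}=2-a$ and $\pa{x}{\be}=2-b$.

(1) If $a>2$ or $b>2$, use Lemma \ref{2.1}(1). If $a=b=2$, then $s_\al s_\be$ fixes $x$ and sends $\al$ to $\al+2x$, and $s_\al\be=\al+x$. So every $\al+nx$ is a root.

(2) Suppose that neither is a root. By Lemma \ref{2.1}(1), the numbers $p=\pa{y}{\al}$ and $q=\pa{y}{\be}$ are non-negative. Let $c\ge0$ be the largest real number with $y'=y-cx\in Z$. It exists because $Z$ is closed and contained in $V_+$. Since $\pa{y'}{\al}=p+c(a-2)\ge p$, the vector $y'-p\al$ lies between $y'$ and $s_\al y'$, hence in $Z$. Its pairing with $\be^\vee$ is $q+c(b-2)+pb\ge p$. In the same way we get $y'-p\al-p\be\in Z$. The maximality of $c$ gives $p=0$, and by symmetry $q=0$.

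Conjugate so that $y$ is antidominant, with support $J$. By Lemma \ref{2.1}(2) and (F1), $x$ lies in $V_{J^\perp}$ or in $V_{J_0}$. In the first case $x+y$ has disconnected support. In the second case $J$ is affine by Lemma \ref{2.1}(3), so $x$ and $y$ are multiples of $\de_J$. Both cases contradict the hypothesis.
\end{proof}

The last lemma is a known property of root strings (cf. \cite{BP}).

\begin{lem}\label{2.4}
If $\al\in\re$, $\rho\in Q$, and both $\rho\pm2\al$ are roots, then $\rho$ is an imaginary root.
\end{lem}

\begin{proof}
By (F2) and (F1), $\rho$ is a root. If it were real, the $\rho$-string through the roots $2\al-\rho$ and $2\al+\rho$ would contain $2\al$, contrary to (F1).
\end{proof}

\section{Definitions of weakly biconvex sets and half-spaces}

\begin{defn}\label{3.1}
A set $P\subset\De$ is \emph{closed} if $\be,\ga\in P$ and $\be+\ga\in\De$ imply $\be+\ga\in P$. It is \emph{weakly closed} if this holds whenever at least one of $\be,\ga$ is real. A set $B\subset\De_+$ is \emph{biconvex} (resp. \emph{weakly biconvex}) if $B$ and $\De_+\setminus B$ are closed (resp. weakly closed). It is \emph{real} if $B\subset\pre$. We put
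\[ P_B=B\cup-(\De_+\setminus B). \]
A \emph{weak system} is a weakly closed set $P$ with $\De=P\amalg(-P)$. It is \emph{homogeneous} if $\mu\in P\Leftrightarrow n\mu\in P$ for every imaginary root $\mu$ and every $n\in\N$. Both notions are invariant under $W$ and under $P\mapsto-P$.
\end{defn}

An \emph{initial section} of an order or preorder is a downward closed subset.

\begin{lem}\label{3.2}
\emph{(1)} A set $B\subset\De_+$ is biconvex (resp. weakly biconvex) if and only if $P_B$ is closed (resp. weakly closed). This holds if and only if $P_B$ contains no triple with sum zero (resp. no such triple with a real member).

\emph{(2)} A total order on $\De_+$ is convex if and only if all its initial sections are weakly biconvex.

\emph{(3)} A real weakly biconvex set is biconvex.
\end{lem}

\begin{proof}
Up to sign, a triple of roots with sum zero is $(\be,\ga,-\be-\ga)$ with $\be,\ga$ positive. It or its negative lies in $P_B$ exactly when $B$ separates $\be+\ga$ from both $\be$ and $\ga$. If $\be,\ga$ are imaginary, so is $\be+\ga$, since it lies in $Z$. The three assertions follow.
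\end{proof}

A total order on a real biconvex set is called \emph{convex} if all its initial sections are biconvex. This is equivalent to \cite[Definition 3.3]{Ito} (cf. Lemma 3.4(2) there).

\begin{defn}\label{3.3}
A \emph{half-space} is a set $H\subset Q$ with $H+H\subset H$ and $Q=H\amalg\{0\}\amalg(-H)$. A subset of $Q$ is \emph{acyclic} if no non-empty finite family of its elements, with repetitions allowed, has sum zero.
\end{defn}

By Robbiano's theorem \cite{Ro}, the half-spaces are exactly the sets
\[ \{\nu\in Q\setminus\{0\}\mid\text{the first nonzero term of }\theta_1(\nu),\theta_2(\nu),\dots\text{ is positive}\}, \]
where $(\theta_1,\theta_2,\dots)$ is an ordered basis of $V^*$. The following lemma is standard.

\begin{lem}\label{3.4}
Every acyclic set is contained in a half-space.
\end{lem}

\begin{proof}
Enlarge it to a maximal acyclic set $H$. Then $H+H\subset H$. If $\nu\neq0$ and $\pm\nu\notin H$, there are $h,h'\in H$ and $m,n\in\N$ with $h+m\nu=0=h'-n\nu$. This gives $nh+mh'=0$, which is impossible.
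\end{proof}

\section{Linear relations in weak systems}

For $B\subset\De_+$ we put
\[ B^h=(B\cap\pre)\cup\{\mu\in\pim\mid\text{there is $N\in\N$ with $nN\mu\in B$ for all $n\in\N$}\}. \]
The operation $B\mapsto B^h$ preserves inclusions and does not change the real roots.

\begin{lem}\label{4.1}
If $B$ is weakly biconvex, then $P_{B^h}$ is a homogeneous weak system.
\end{lem}

\begin{proof}
Homogeneity is clear. We exclude triples in $P_{B^h}$ with sum zero and a real member. A triple of real roots would lie in $P_B$.

Let $\al,\be\in P_B$ be real, and let $x=\al+\be$ be an imaginary root. Apply Lemma \ref{2.3}(1) to $\al,\be$ or to $-\al,-\be$. It lets us pass from $nx$ to $(n+1)x$ through a root, by adding $\al$ and $\be$ in a suitable order. So $nx\in P_B$ for all $n\in\N$, and $x\in P_{B^h}$ whatever the sign of $x$.

In a triple with exactly one real member, the other two have opposite signs. So let $\al\in P_B$ be real, $\mu\in B^h\cap\pim$, and $\mu+\al\in\pim$. If $n\mu\in B$, then Lemma \ref{2.1}(1) allows us to add $\al$ to it $n$ times, and $n(\mu+\al)\in B$. Hence $\mu+\al\in B^h$.
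\end{proof}

For a weak system $P$ put $R=P\cap\re$. Let $\overline R$ be the set of sums $\be_1+\dots+\be_m$, with $m\ge1$ and $\be_j\in R$, such that $\be_1+\dots+\be_j$ is a root for every $j\le m$. Then $R\subset\overline R\subset P$. The next lemma recovers part of the closure that is missing for imaginary roots.

\begin{lem}\label{4.2}
Let $P$ be a homogeneous weak system. If $x\in\overline R$ and $y\in P$ are imaginary roots of the same sign and $x+y\in\De$, then $x+y\in P$.
\end{lem}

\begin{proof}
We may assume that $x,y$ are positive. Write $x=\be_1+\dots+\be_m$ as above, so that $m\ge2$. We use induction on $m$, for all $P$ and $y$ at once. If $x,y$ are proportional, homogeneity gives the result, so assume that they are not. Put $\al=\be_m$ and $x'=x-\al\in\overline R$.

If $x'$ is real, then $x'\in R$. By Lemma \ref{2.3}(2) we can add $x'$ and $\al$ to $y$ one at a time through a root, so $x+y\in P$.

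Let $x'$ be imaginary. It is positive, since otherwise $\al=x-x'\in Z$. If $y+x'\in\De$, then $y+x'\in P$ by induction, and we add $\al$.

Suppose finally that $y+x'\notin\De$. Conjugate all the data so that $y$ is antidominant, with support $J$. Then $x'\in V_{J^\perp}$ by Lemma \ref{2.2}(1), while $x\notin V_{J^\perp}$ because $x+y$ is a root. So $\al$ is positive and $\al\notin V_{J^\perp}$. Also $\al\notin V_J$, because $x$ has connected support. Positivity gives $\pa{y}{\al}\le0$, and Lemma \ref{2.1}(2) excludes equality. Hence $y+\al\in P\cap\pim$ by Lemma \ref{2.1}(1). Now apply the induction hypothesis to $x'$ and $y+\al$.
\end{proof}

\begin{thm}\label{4.3}
Let $P$ be a weak system.

\emph{(1)} If $P$ is homogeneous, then every non-empty finite family in $P$ with sum zero has at least two imaginary members of the same sign.

\emph{(2)} If $P$ is closed, then $P$ is acyclic.
\end{thm}

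\begin{proof}
Put $T=\overline R$ in case (1) and $T=P$ in case (2). In both cases $R\subset T\subset P$ and $(T+R)\cap\De\subset T$, and the conclusion of Lemma \ref{4.2} holds for $x\in T$. If the assertion fails, there is a non-empty family in $P$ with sum zero in which at most one positive member and at most one negative member lie outside $T$. Choose such a family of least size.

Suppose that it has a real member $\al$. Since $\pa{\al}{\al}=2$, another member $z$ satisfies $\pa{z}{\al}<0$. We have $z\neq-\al$, so $z+\al$ is a root by (F2), and it lies in $P$. If $z\in T$, then $z+\al\in T$. If $z\notin T$, then $z$ is imaginary, and $z+\al$ has the same sign as $z$ by Lemma \ref{2.1}(1). Replacing $z,\al$ by $z+\al$ contradicts minimality.

Thus all members are imaginary. Take the two subfamilies and the root $\lambda$ of Lemma \ref{2.2}(3). Number each subfamily as in Lemma \ref{2.2}(2), starting with its member outside $T$ if there is one. By the property of $T$ noted above, all partial sums lie in $P$. So both $\lambda$ and $-\lambda$ lie in $P$, a contradiction.
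\end{proof}

\begin{cor}\label{4.4}
A set $B\subset\De_+$ is biconvex if and only if $B=H\cap\De_+$ for a half-space $H$.
\end{cor}

\begin{proof}
If $B$ is biconvex, apply Theorem \ref{4.3}(2) and Lemma \ref{3.4} to $P_B$. The converse is clear.
\end{proof}

\begin{rem}
Merging two roots with negative pairing is a classical device (cf. \cite[VI, \S1.7]{Bo}). For symmetrizable $A$, part (2) and the corollary follow from \cite{Do}. The classification rests on part (1).
\end{rem}

\section{Chains of biconvex sets}

\begin{defn}\label{5.1}
A \emph{sweep} is a total preorder on $\De_+$ such that two roots are equivalent exactly when they are proportional, and every initial section has the form $H\cap\De_+$ for a half-space $H$.
\end{defn}

Sweeps are the convex orders in the sense of \cite{TW}. By Lemma \ref{3.2}(2), ordering each class of a sweep in any way gives a convex order in our sense. Once Corollary \ref{4.4} is known, the arguments of this section are the usual ones for hyperplane arrangements.

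\begin{lem}\label{5.2}
Let $B\subset B'$ be biconvex, and let $\be,\ga\in B'\setminus B$ be non-proportional. Then some biconvex set between $B$ and $B'$ contains exactly one of $\be,\ga$.
\end{lem}

\begin{proof}
Put $T=P_B\cap P_{B'}$. By Theorem \ref{4.3}(2), the sets $T\cup\{-\be,-\ga\}$ and $T\cup\{\be,\ga\}$ are acyclic. Suppose that neither $T\cup\{\be,-\ga\}$ nor $T\cup\{\ga,-\be\}$ is. Then
\[ t+a\be-b\ga=0,\qquad t'+c\ga-d\be=0, \]
where $a,b,c,d\in\N$ and $t,t'$ are non-empty sums of elements of $T$. Hence $dt+at'+(ac-bd)\ga=0$, which is impossible for either sign of $ac-bd$, and also if it is zero. So one of the two sets lies in a half-space $H$, and we take $H\cap\De_+$.
\end{proof}

\begin{prop}\label{5.3}
Taking initial sections gives a bijection from sweeps to maximal chains of biconvex sets. In particular, every chain of biconvex sets consists of initial sections of some sweep.
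\end{prop}

\begin{proof}
By Corollary \ref{4.4}, a biconvex set is a union of classes of proportional roots. If it is comparable with every initial section of a sweep, it is therefore one of them. So the initial sections of a sweep form a maximal chain, which determines the sweep.

Let $\mathcal C$ be a maximal chain. It contains $\emptyset$ and $\De_+$. Unions and intersections of its members are biconvex and comparable with all members, so they belong to $\mathcal C$. Write $\be\preceq\ga$ if every member containing $\ga$ contains $\be$. This is a total preorder whose initial sections are the members of $\mathcal C$. The class of $\be$ is $B'\setminus B$, where $B$ is the largest member omitting $\be$ and $B'$ the smallest member containing it. No biconvex set lies strictly between $B$ and $B'$. By Lemma \ref{5.2}, the class consists of the positive roots proportional to $\be$.
\end{proof}

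\section{Real biconvex sets and infinite reduced words}

This section extends \cite[Proposition 7.5 and Theorem 7.9]{Ito} to arbitrary $A$. Related results on inclusions between inversion sets of infinite reduced words were obtained by Lam and Thomas \cite{LT} by means of the Tits boundary.

\begin{lem}\label{6.1}
If $C\subset B$ are real biconvex sets, then $C\cap\spn(B\setminus C)$ is finite.
\end{lem}

\begin{proof}
Choose half-spaces with $H\cap\De_+=C$ and $H'\cap\De_+=B$.

Let $\be\in C$ and $\ga\in B\setminus C$ satisfy $\hgt\be\ge2\hgt\ga$. We claim that $|\pa{\be}{\ga}|\le3$ and $|\pa{\ga}{\be}|\le3$. Otherwise, by (F2) and Lemma \ref{2.4}, one of $\be\pm2\ga$ and $2\be\pm\ga$ is an imaginary root. Its height is non-negative, so it is positive. It lies in $H'$ for the plus sign and in $H$ for the minus sign. So it lies in $B$, although $B$ is real. This proves the claim.

Let $\ga_1,\dots,\ga_d\in B\setminus C$ be a basis of $L=\spn(B\setminus C)$, and suppose that $C\cap L$ is infinite. By the claim there is an infinite set $E\subset C\cap L$ such that the integers $\pa{\be}{\ga_j}$ and $\pa{\ga_j}{\be}$ do not depend on $\be\in E$. The coroots of the elements of $E$ then agree on $L$, so $\pa{\be'}{\be}=2$ for all $\be,\be'\in E$.

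For distinct $\be,\be'\in E$, the difference $\eta=\be'-\be$ is a root by (F2). It is fixed by the reflections in the $\ga_j$ and in all elements of $E$. Since $s_{\be'}s_\be\be=\be+2\eta$, every $\be+2k\eta$ is a root. So $\eta$ is imaginary, by the finiteness in (F2).

Fix such a pair with $\eta$ positive, and choose $w$ such that $w\eta$ is antidominant, with support $J$. By Lemma \ref{2.1}(2), each $w\ga_j$ and each element of $wE$ lies in $V_{J_0}$ or in $V_{J^\perp}$. Differences of distinct elements of $wE$ are roots, so all of $wE$ lies in one of these spaces. That space contains $w\eta$, so it is $V_{J_0}$. By Lemma \ref{2.1}(3), $J$ is affine. Put $\de=w^{-1}\de_J\in\pim$. Then $E\subset\be+\Z\de$, and therefore
\[ \be+k\de\in H\quad\text{for arbitrarily large }k. \tag{$*$} \]

Expand $\be$ in the basis $(\ga_j)$ and project along $w^{-1}V_{J^\perp}$. We obtain $N\be=\sum n_j\ga_j$ with $N\in\N$ and $n_j\in\Z$, where only roots $\ga_j\in w^{-1}V_J$ occur. For each of these, (F6) gives $m_j\in\N$ with $m_j\de-\ga_j\in\De_+$. This root is not in $B$, because $\ga_j\in B$ and $m_j\de\notin B$. Thus $H$ contains $\ga_j-m_j\de$, as well as $-\ga_j$ and $-\de$. It follows that $-N\be-M\de\in H$ for all large $M$. This contradicts $(*)$.
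\end{proof}

\begin{prop}\label{6.2}
A convex order on a real biconvex set $B$ is a well-order of type $\omega n+m$, where $n,m$ are non-negative integers and $n\le\sharp I-1$.
\end{prop}

\begin{proof}
For an initial section $C$ put $d(C)=\dim\spn(B\setminus C)$. Let $C\subset C'$ be initial sections with $C'\setminus C$ infinite. Then $d(C')<d(C)$, since otherwise $C'\setminus C\subset\spn(B\setminus C')$, contrary to Lemma \ref{6.1}.

Suppose that $\ga_1\succ\ga_2\succ\cdots$ is an infinite descending sequence. Put $C_j=\{\be\mid\be\prec\ga_j\}$ and $C=\bigcap_jC_j$. Then $B\setminus C$ is the increasing union of the sets $B\setminus C_j$, so $d(C)=d(C_j)$ for large $j$. This is impossible, as $C_j\setminus C$ is infinite. So the order is a well-order.

If its type is at least $\omega n$ with $n\in\N$, let $D_i$ be the initial section of type $\omega i$. The set $B\setminus D_{n-1}$ is infinite and real, so $\sharp I\ge d(D_0)>\dots>d(D_{n-1})\ge2$.
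\end{proof}

\begin{defn}\label{6.3}
For a biconvex set $C$ put $\De_C=-P_C$ and
\[ \Pi_C=\{\xi\in\De_C\cap\re\mid s_\xi\text{ preserves }\De_C\setminus\{\xi\}\}. \]
A \emph{$C$-reduced word} is a sequence $\bs=(\xi_1,\xi_2,\dots)$ in $\Pi_C$, which may be empty, finite or infinite, such that all the roots
\[ \phi_{\bs}(p)=s_{\xi_1}\cdots s_{\xi_{p-1}}(\xi_p) \]
are positive. We denote by $C*\bs$ the union of $C$ and the set of these roots.
\end{defn}

The set $\Pi_\emptyset$ is the root basis, and the $\emptyset$-reduced words are the usual reduced words.

\begin{lem}\label{6.4}
The map $\bs\mapsto(\phi_{\bs}(p))_p$ is a bijection from the $C$-reduced words to the sequences $\be_1,\be_2,\dots$ of distinct elements of $\pre\setminus C$ such that every $C\cup\{\be_1,\dots,\be_p\}$ is biconvex.
\end{lem}

\begin{proof}
Let $\be\in\pre\setminus C$ and $C'=C\cup\{\be\}$. Then $-P_{C'}$ is obtained from $\De_C$ by replacing $\be$ with $-\be$. If $\be\in\Pi_C$, this set is $s_\be\De_C$, which is closed, so $C'$ is biconvex. Conversely, let $C'$ be biconvex, and let $\ga\in\De_C\setminus\{\be\}$. By Corollary \ref{4.4}, the root $s_\be\ga=\ga+k\be$ lies in $\De_C$ if $k\ge0$ and in $\De_{C'}$ if $k\le0$. It differs from $\pm\be$, so it lies in $\De_C\setminus\{\be\}$. Hence $\be\in\Pi_C$.

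Now let $\be_1,\dots,\be_{p-1}$ correspond to $\xi_1,\dots,\xi_{p-1}$. Put $w=s_{\xi_1}\cdots s_{\xi_{p-1}}$ and $D=C\cup\{\be_1,\dots,\be_{p-1}\}$. By induction $\De_D=w\De_C$, so $\Pi_D=w\Pi_C$. By the first paragraph, the possible choices of $\be_p$ are the positive roots $w\xi_p$ with $\xi_p\in\Pi_C$. For each of them $\De_{D\cup\{\be_p\}}=ws_{\xi_p}\De_C$, which continues the induction.
\end{proof}

\begin{thm}\label{6.5}
Consider the tuples $(\bs_0,\dots,\bs_n)$, $n\ge0$, such that $\bs_i$ is $C_i$-reduced, where $C_0=\emptyset$ and $C_{i+1}=C_i*\bs_i$, and such that $\bs_0,\dots,\bs_{n-1}$ are infinite and $\bs_n$ is finite. Order the roots $\phi_{\bs_i}(p)$ lexicographically in $(i,p)$. This gives a bijection from these tuples to the pairs consisting of a real biconvex set and a convex order on it. Every such tuple has $n\le\sharp I-1$.
\end{thm}

\begin{proof}
Increasing unions of biconvex sets are biconvex. So, by Lemma \ref{6.4}, each tuple gives a convex order on the real biconvex set $C_{n+1}$. Conversely, by Proposition \ref{6.2}, a convex order on a real biconvex set splits uniquely into $n\le\sharp I-1$ rows of type $\omega$ followed by a finite row. By Lemma \ref{6.4}, each row comes from a unique word.
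\end{proof}

\begin{rem}
In a convex order on $\De_+$, the real roots preceding all imaginary roots form a real biconvex set with a convex order, by Lemma \ref{3.2}. The same holds for the opposite order. So the theorem describes both ends of every convex order.
\end{rem}

\section{The classification of convex orders}

We first determine the possible restrictions of a convex order to $\pre$, and then all ways of inserting the imaginary roots.

\begin{defn}\label{7.1}
Let $\le$ be a total order on $\pre$. For an initial section $C$ put $R_C=C\cup-(\pre\setminus C)$. A \emph{loop} of length $k\ge1$ consists of initial sections $C_1\subset\dots\subset C_k$ and vectors
\[ \mu_0=0,\qquad\mu_1,\dots,\mu_{k-1}\in\pim,\qquad\mu_k=0 \]
such that each $\mu_i-\mu_{i-1}$ is a non-empty sum of elements of $R_{C_i}$. We call $\le$ \emph{admissible} if it has no loop.
\end{defn}

By Lemma \ref{3.4}, there is no loop of length one exactly when each initial section is cut out by a half-space.

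\begin{prop}\label{7.2}
The restriction to $\pre$ of a convex order on $\De_+$ is admissible.
\end{prop}

\begin{proof}
Suppose that it has a loop. Let $B_i$ be the smallest initial section of the convex order containing $C_i$. The sets $B_i^h$ increase with $i$. By Lemmas \ref{3.2} and \ref{4.1}, each $P_{B_i^h}$ is a homogeneous weak system, and its set of real roots is $R_{C_i}$.

We show by induction that $\mu_i\in B_i^h$ for $1\le i\le k$. At stage $i$ we know that $\mu_{i-1}\in B_i^h\cup\{0\}$. Suppose that $\mu_i\notin B_i^h$. Take the real summands of $\mu_i-\mu_{i-1}$, together with the nonzero vectors among $\mu_{i-1}$ and $-\mu_i$. They form a non-empty family in $P_{B_i^h}$ with sum zero and at most one imaginary member of each sign. This contradicts Theorem \ref{4.3}(1), and completes the induction. But $\mu_k=0$ cannot lie in $B_k^h$.
\end{proof}

\begin{thm}\label{7.3}
Suppose that $\pim+\pim\subset\pim$. Then a total order on $\pre$ is admissible if and only if it is the restriction of a sweep. In particular, every convex order on $\De_+$ agrees on $\pre$ with a sweep.
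\end{thm}

\begin{proof}
A sweep can be refined to a convex order, so its restriction is admissible by Proposition \ref{7.2}.

Let $\le$ be admissible, and fix initial sections $C_1\subset\dots\subset C_k$. Put $F_0=\emptyset$. Let $S_i$ be the set of non-empty sums of elements of $R_{C_i}\cup F_{i-1}$, and put $F_i=S_i\cap\pim$. By hypothesis each $F_i$ is closed under addition. So every element of $S_i$ has the form $f$, $u$ or $f+u$, where $f\in F_{i-1}$ and $u$ is a non-empty sum of elements of $R_{C_i}$. By induction, every element of $S_i\cap(\pim\cup\{0\})$ is the last term of a sequence $0,\mu_1,\dots,\mu_j$ with $j\geq1$ which satisfies all conditions of Definition \ref{7.1} except possibly $\mu_j=0$, and uses only sections among $C_1,\dots,C_i$. As there is no loop, $0\notin S_i$. Hence $S_i$ is acyclic.

We now choose half-spaces $H_i\supset S_i$ by descending induction. Take $H_k$ from Lemma \ref{3.4}. Given $H_{i+1}$, put $G=\pim\setminus H_{i+1}$. This set is closed under addition, by hypothesis and because $G\subset-H_{i+1}$. It is disjoint from $S_i$, since
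\[ S_i\cap\pim=F_i\subset S_{i+1}\subset H_{i+1}. \]
Hence $S_i\cup(-G)$ is acyclic, and we take a half-space $H_i$ containing it. Then $H_i\cap\pre=C_i$ and $H_i\cap\De_+\subset H_{i+1}$.

The half-spaces form a closed subset of the compact space $\{0,1\}^Q$. Consider families $(H_C)$ of half-spaces indexed by all initial sections of $\le$. The conditions $H_C\cap\pre=C$, and $H_C\cap\De_+\subset H_{C'}$ for $C\subset C'$, are closed in the product topology. We have just shown that any finite number of them can be satisfied. By compactness some family satisfies them all. By Proposition \ref{5.3}, the sets $H_C\cap\De_+$ are initial sections of one sweep, and this sweep restricts to $\le$.
\end{proof}

\begin{rem}
By Lemma \ref{2.2}(1), (F1) and (F6), the hypothesis fails exactly when there are connected subdiagrams $J$ and $J'\subset J^\perp$, neither of finite type. It therefore holds in affine type. It also holds in hyperbolic type, since $J$ together with an adjacent vertex would be a proper connected subdiagram of indefinite type.
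\end{rem}

We return to arbitrary $A$.

\begin{defn}\label{7.4}
Let $\le$ be admissible. For $\al\in\pre$ put
\[ R_\al=\{\be\mid\be\le\al\}\cup\{-\be\mid\be\ge\al\}. \]
We make $X=\pre\times\pim$ a directed graph with the arrows
\[ (\al,\mu)\to(\al',\mu)\ \text{ if }\al<\al',\qquad
   (\al,\mu)\to(\al,\mu')\ \text{ if }\mu'-\mu\in R_\al. \]
Let $X^+$ be the set of vertices reached by a path from some $(\al,\mu)$ with $\mu\in R_\al+R_\al$. Let $X^-$ be the set of vertices from which a path leads to some $(\al,\mu)$ with $-\mu\in R_\al+R_\al$. Paths of length zero are allowed. Put $X^0=X\setminus(X^+\cup X^-)$. A \emph{placement} is a subset $Y\subset X^0$ such that no arrow goes from $Y$ to $X^0\setminus Y$.
\end{defn}

The vertex $(\al,\mu)$ stands for the statement that $\mu$ precedes $\al$. Both $\emptyset$ and $X^0$ are placements.

\begin{lem}\label{7.5}
If $\le$ is admissible, then $X^+\cap X^-=\emptyset$.
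\end{lem}

\begin{proof}
Otherwise there is a path from some $(\al,\mu)$ with $\mu\in R_\al+R_\al$ to some $(\al',\mu')$ with $-\mu'\in R_{\al'}+R_{\al'}$. Let $\tau_1<\dots<\tau_k$ be the first coordinates occurring on it. For $1\le i<k$, let $\mu_i$ be the second coordinate at the moment when the path leaves $\tau_i$. Put $\mu_0=\mu_k=0$. Each $\mu_i-\mu_{i-1}$ is a sum of elements of $R_{\tau_i}$, where the first sum includes the two summands of $\mu$ and the last includes those of $-\mu'$.

In the $i$-th sum, cancel $\tau_i$ against $-\tau_i$ as often as possible. What remains is a sum of elements of $R_{C_i}$, where $C_i$ is $\{\be\mid\be<\tau_i\}$ or $\{\be\mid\be\le\tau_i\}$. These sections increase with $i$. The first sum remains non-empty, since $\mu$ is not a multiple of $\tau_1$, and so does the last for the same reason. Deleting the indices with an empty sum, we obtain a loop.
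\end{proof}

\begin{defn}\label{7.6}
A \emph{datum} is obtained by the following three choices.

Step 1. Choose an admissible order $\le$ on $\pre$.

Step 2. Choose a placement $Y$, and put $U=X^+\cup Y$. No arrow goes from $X^0$ to $X^-$, so no arrow leaves $U$. Hence, for each $\mu\in\pim$, the set
\[ C(\mu)=\{\al\in\pre\mid(\al,\mu)\notin U\} \]
is an initial section of $\le$. Put $G_C=\{\mu\in\pim\mid C(\mu)=C\}$.

Step 3. On each non-empty $G_C$, choose a total order in which $\mu+\be$ precedes $\mu$ whenever $\mu,\mu+\be\in G_C$ and $\be\in R_C$. Since $R_C$ is acyclic, these relations generate a partial order, and the choice is that of a linear extension.

The datum defines a total order $\preceq$ on $\De_+$ as follows. It extends $\le$ and the orders of Step 3. We put $\al\prec\mu$ if $\al\in C(\mu)$, and $\mu\prec\al$ otherwise. We put $\mu\prec\mu'$ if $C(\mu)\subsetneq C(\mu')$.
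\end{defn}

Steps 2 and 3 can be carried out whatever the earlier choices were.

\begin{thm}\label{7.7}
For every generalized Cartan matrix, Definition \ref{7.6} gives a bijection from the set of data to the set of convex orders on $\De_+$. In particular, a total order on $\pre$ extends to a convex order on $\De_+$ if and only if it has no loop.
\end{thm}

\begin{proof}
Let $\preceq$ come from a datum. We have $\mu\prec\al$ for $(\al,\mu)\in X^+$, and by Lemma \ref{7.5} we have $\al\prec\mu$ for $(\al,\mu)\in X^-$. Let $\be,\ga,\be+\ga\in\De_+$ with $\be$ real. We check in four cases that $\be+\ga$ lies between $\be$ and $\ga$.

(i) All three roots are real. If the assertion failed, an initial section of $\le$ would separate $\be+\ga$ from $\be$ and $\ga$. This would give a loop of length one.

(ii) The root $\ga$ is real and $\mu=\be+\ga$ is imaginary. We may assume $\be<\ga$. Then $\mu\in R_\ga+R_\ga$ and $-\mu\in R_\be+R_\be$, so $\be\prec\mu\prec\ga$.

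(iii) The root $\ga$ is imaginary and $\al=\be+\ga$ is real. If $\al<\be$, then $\ga=\al-\be\in R_\al+R_\al$, so $\ga\prec\al\prec\be$. If $\be<\al$, then $-\ga\in R_\al+R_\al$, so $\be\prec\al\prec\ga$.

(iv) Both $\ga$ and $\mu=\be+\ga$ are imaginary. There are arrows in both directions between $(\be,\ga)$ and $(\be,\mu)$, so $\ga$ and $\mu$ lie on the same side of $\be$.

Suppose that they follow $\be$. For $\tau>\be$ there is an arrow $(\tau,\ga)\to(\tau,\mu)$, so $C(\mu)\subset C(\ga)$. If both sets equal $C$, then $\be\in R_C$ and Step 3 applies. In either case $\be\prec\mu\prec\ga$.

Suppose that they precede $\be$. For $\tau<\be$ there is an arrow $(\tau,\mu)\to(\tau,\ga)$, so $C(\ga)\subset C(\mu)$. If both sets equal $C$, then $-\be\in R_C$ and Step 3 applies. In either case $\ga\prec\mu\prec\be$.

Thus $\preceq$ is convex. It determines $\le$, the set $U=\{(\al,\mu)\mid\mu\prec\al\}$, the placement $Y=U\cap X^0$, and the orders of Step 3. So the map is injective.

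Conversely, let $\preceq$ be a convex order. Its restriction $\le$ to $\pre$ is admissible by Proposition \ref{7.2}. Put $U=\{(\al,\mu)\mid\mu\prec\al\}$. For $\al\in\pre$, the initial sections $\{\rho\mid\rho\prec\al\}$ and $\{\rho\mid\rho\preceq\al\}$ give two weak systems with the same imaginary members. The union of their sets of real roots is $R_\al$, and two elements of $R_\al$ with nonzero sum lie together in one of the systems.

Hence $\mu\in R_\al+R_\al$ implies $(\al,\mu)\in U$, and $-\mu\in R_\al+R_\al$ implies $(\al,\mu)\notin U$. For the same reason no arrow of the second kind leaves $U$, and this is clear for arrows of the first kind. Therefore $X^+\subset U$, $X^-\cap U=\emptyset$, and $U\cap X^0$ is a placement.

Finally, let $\mu,\mu+\be\in G_C$ with $\be\in R_C$. The section $\{\rho\mid\rho\preceq\mu\}$ is weakly biconvex and its set of real roots is $C$, so it contains $\mu+\be$. Thus $\preceq$ restricts on $G_C$ to an order allowed in Step 3, and $\preceq$ comes from a datum.
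\end{proof}

\begin{exa}
Let $I=\{1,2\}$ and $a_{12}=a_{21}=-3$. The only sweeps are the two orderings by slope. By Theorem \ref{7.3} there are two admissible orders, opposite to each other. Take the one beginning with $\al_1$. The vectors of positive norm for the invariant form make up two open convex cones $\pm D$, with $\al_1\in D$. Put $C=D\cap\pre$.

For $\al\in C$, the set $R_\al$ contains $-w\pre$ for some $w\in W$. Any $\mu\in\pim$ can be lowered through roots to an element of $w\pre$ by subtracting roots $w\al_i$. So $(\al,\mu)\in X^-$. In the same way $(\al,\mu)\in X^+$ for $\al\notin C$. Thus $X^0=\emptyset$ and $G_C=\pim$, and only Step 3 offers a choice.

Since $R_C\subset D$, roots comparable in the partial order of Step 3 differ by a vector of positive norm. The roots $\mu=\al_1+\al_2$ and $\mu'=\al_1+2\al_2$ have negative norm, so $\mu+\mu'$ is comparable with neither. Hence some convex order puts $\mu+\mu'$ after both $\mu$ and $\mu'$. This order refines no sweep. So the last assertion of Theorem \ref{7.3} cannot be extended from $\pre$ to $\De_+$.
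\end{exa}

We finish with the affine case. Let $A$ be of type $X_N^{(r)}$, and put $\de=\de_I$. Let $A'$ be an untwisted affine matrix with $a'_{ij}a'_{ji}=a_{ij}a_{ji}$ for all $i,j$. If $r=1$ we take $A'=A$. For $A$ of type
\[ A_2^{(2)},\quad A_{2l}^{(2)}\ (l\ge2),\quad A_{2l-1}^{(2)},\quad D_{l+1}^{(2)},\quad E_6^{(2)},\quad D_4^{(3)} \]
we take $A'$ of type $A_1^{(1)}$, $C_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, respectively.

After scaling to unit length, the two root bases have the same Gram matrix. So there is a $W$-equivariant linear isomorphism $V\to V'$ sending each simple root to a positive multiple of the corresponding simple root. It matches the rays spanned by positive roots, and induces a bijection $\iota$ between the sets of positive real roots.

\begin{cor}\label{7.8}
Let $A$ be of affine type, twisted or not.

\emph{(1)} The admissible orders on $\pre$ correspond under $\iota$ to the restrictions to real roots of the convex orders for $A'$, which are listed in \cite[Corollary 7.10]{Ito}.

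\emph{(2)} Let $\le$ be admissible, and put $M=\{\al\in\pre\mid\al<\al+r\de\}$. A total order $\preceq$ on $\De_+$ extending $\le$ is convex if and only if
\[ \al\prec n\de\iff\al\in M \]
for all $\al\in\pre$ and $n\in\N$ such that $\al+n\de\in\De$. Every convex order on $\De_+$ arises in this way.
\end{cor}

\begin{proof}
(1) The lexicographic description of half-spaces shows that the isomorphism $V\to V'$ matches the sweeps of the two systems. Now apply Theorems \ref{7.3} and \ref{7.7}.

(2) Choose a sweep extending $\le$. Whenever $\al+n\de$ is a root, it lies strictly between $\al$ and $\de$ in the sweep. Hence $M$ is the set of real roots preceding $\de$ in the sweep, and $\al<\al+n\de$ if and only if $\al\in M$. In a convex order, $\al\prec n\de$ if and only if $\al\prec\al+n\de$. So the condition is necessary.

Assume the condition. If $\al$ and $\al+k\de$ are real roots, their reflections produce the roots $\al+jk\de$ for all $j\in\Z$. The triples to be checked which have an imaginary member are $(\al,n\de,\al+n\de)$ and $(\al,n\de-\al,n\de)$. In both, each real member $\rho$ therefore satisfies $\rho+n\de\in\De$. So $\preceq$ orders every triple to be checked exactly as the sweep does, and $\preceq$ is convex. The last assertion follows from Proposition \ref{7.2}.
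\end{proof}

\begin{exa}
For $r=1$ the condition says that $M\prec\pim\prec\pre\setminus M$, as in \cite[Theorem 7.3]{Ito}. In twisted type the imaginary roots can be separated. In type $D_4^{(3)}$, let $\al$ be a long real root, and let $\theta\in V^*$ have kernel $\spn(\al,\de)$. The real roots in this kernel are $\pm\al+3k\de$ with $k\in\Z$. By Proposition \ref{5.3}, some sweep has $\{\rho\in\De_+\mid\theta(\rho)>0\}$ and $\{\rho\in\De_+\mid\theta(\rho)\ge0\}$ as initial sections. Refine it to a total order, and move $\de$ to the beginning of the interval on which $\theta$ vanishes. By Corollary \ref{7.8}(2) the new order is convex, and infinitely many real roots lie between $\de$ and $3\de$.
\end{exa}

\end{document}
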